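\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand\C{{\mathbf C}}
\newcommand\Fb{{\mathbf F}}
\newcommand\F{{\mathcal F}}
\newcommand\M{{\mathcal M}}
\newcommand\N{{\mathcal N}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Removing the amalgamation]{Removing the amalgamation from free products of von Neumann algebras over atomic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We describe the free product $A*_DB$ of arbitrary finite von Neumann algebras with amalgamation over an atomic subalgebra. Apart from a hyperfinite summand and amplifications of summands of $A$ and $B$, it is a direct sum of II$_1$--factors. Each of these is the free product, over the scalars, of the image of $A$, a unitary conjugate of the image of $B$ and $L(\Fb_\infty)$. If $B$ is a II$_1$--factor and $A\ne D$, then $A*_DB=A*uBu^*$ for some unitary $u$ if and only if $D$ is atomic. We prove an analogue for almost periodic expectations, and show that for general expectations an amalgamated free product of $M_2(\C)$ and a type III factor over $\C^2$ can be freely indecomposable.
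\end{abstract}

\maketitle

\section{Introduction}

Free products with amalgamation over finite dimensional or atomic subalgebras arise from groups that split over finite subgroups and from constructions of subfactors. In both settings one wants to identify the resulting algebra
\[
\M=A*_DB
\]
in terms of simpler operations. For finite von Neumann algebras, Dykema~\cite[Theorem~2.1]{D11} proved that $\M$ is a II$_1$--factor when $B$ is a II$_1$--factor and $D$ is finite dimensional. He also gave a recursive procedure that builds $\M$ by rescalings and free products over $\C$. In this paper we drop the assumption that $B$ is a factor, allow $D$ to be any atomic algebra, and replace the recursion by a formula.

Our main result (Theorem~\ref{thm:main}) applies to all finite $A$ and $B$. It splits $\M$ into a hyperfinite algebra, amplifications of a summand of $A$ and of a summand of $B$, and countably many II$_1$--factors of the form
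\begin{equation}\label{eq:intro}
\M z=Az*u(Bz)u^**L(\Fb_\infty).
\end{equation}
Here $u$ is a unitary of $\M z$, and the equality means that the three subalgebras are free and generate $\M z$. When $B$ is a II$_1$--factor and $A\neq D$, we get simply $\M=A*uBu^*$. Thus $\M\cong A*B$, whatever the atomic algebra $D$ and its embeddings may be. Such a unitary never exists when $D$ is not atomic (Corollary~\ref{cor:factor}).

Earlier descriptions of $\M$ treat (i)~multi-matrix algebras~\cite{D95}, (ii)~direct sums of hyperfinite algebras and interpolated free group factors, over finite dimensional~\cite{D11,DR13} and atomic~\cite{R12} subalgebras, and (iii)~certain products of II$_1$--factors with type~I algebras, expressed as free scaled products~\cite{D02b}. We use~(i), together with the recent proof that the free group factors are isomorphic~\cite{OAI,S26}. The latter cannot be avoided; see Remark~\ref{rem:final}. Dykema and R\u adulescu~\cite{DR03} observed that this isomorphism makes a free product of two II$_1$--factors absorb $L(\Fb_\infty)$, and we follow their idea of finding a free group factor in a corner. Absorption by isomorphisms that fix one subalgebra and conjugate another appears in work of Shlyakhtenko~\cite{S26} and of Grabowski and Wirth~\cite{GW26}, who use it to remove amalgamation over certain diffuse abelian subalgebras.

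In Section~\ref{sec:III} we turn to expectations that do not preserve a trace. The formula $A*uBu^*$ persists, for a suitable state, when the expectations are almost periodic and $B$ is diffuse (Theorem~\ref{thm:ap}). For general expectations no description by scalar free products is possible. Using a theorem of Houdayer and Ueda~\cite{HU16}, we construct a type III factor $B$ for which $M_2(\C)*_{\C^2}B$ is not a compression of any nontrivial free product (Theorem~\ref{thm:indec}). We do not treat type II$_\infty$ summands, nor the nontracial almost periodic case in which both $A$ and $B$ have minimal projections.

\section{Old results and rearrangements of amalgamated free products}\label{sec:old}

Every von Neumann algebra comes with a faithful normal state $\varphi$, written $\tau$ when it is a trace. We write $N_\varphi$ for the centralizer and $C_N(p)$ for the central carrier of a projection $p$. An \emph{eigenoperator} with eigenvalue $\lambda>0$ is an element $x$ with $\sigma_t^\varphi(x)=\lambda^{it}x$ for all $t$. Unless we say otherwise:
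\begin{itemize}
\item subalgebras are globally invariant under $\sigma^\varphi$;
\item conditional expectations and isomorphisms preserve the states;
\item corners carry the renormalized restricted state.
\end{itemize}
No separability is assumed. We put $A\ominus D=A\cap\ker E_D$, and we write $N_1\cong_NN_2$ for an isomorphism that is the identity on a common subalgebra $N$.

An algebra is \emph{atomic} if it is a direct sum of matrix algebras, and \emph{diffuse} if it has no minimal projections. An atomic algebra over which we amalgamate is always assumed to lie in the centralizer.

Let $\F=L(\Fb_\infty)$. Let $\Sc$ be the class of tracial algebras that are direct sums of a hyperfinite algebra with separable predual and at most countably many interpolated free group factors. This class is closed under corners, matrix amplifications and changes of trace.

\begin{thm}\label{thm:old}
\begin{enumerate}[(a)]
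\item {\rm(\cite{OAI,S26}, with~\cite{Ra94})} $L(\Fb_t)\cong\F$ for all $1<t\le\infty$. In particular, all compressions and finite dilations of $\F$ are isomorphic to $\F$.
\item {\rm(\cite{D93}; see also~\cite[Theorem~3.2]{D11})} If $Y\in\Sc$, then $Y*\F\cong\F$. If $m\ge2$ and $n\ge3$, then $\C^m*\C^n$ is not hyperfinite, for any faithful traces.
\item {\rm(\cite[Theorem~5.1]{D95}; see also~\cite{R12})} If $A$ and $B$ are atomic and tracial, then $A*_DB\in\Sc$. If also $\dim D<\infty$, then there are finitely many free group factor summands and the hyperfinite summand is of type~I.
\end{enumerate}
\end{thm}

Two trace--preserving unital embeddings of an atomic algebra into a II$_1$--factor are unitarily conjugate. With~(b), this gives
\begin{equation}\label{eq:compl}
Y\cong_CC*\F\qquad\text{whenever $Y\cong\F$ and $C\subseteq Y$ is atomic.}
\end{equation}
We will often use the associative law
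\begin{equation}\label{eq:assoc}
(A*_DB)*_CY=A*_D(B*_CY)\qquad(C,D\subseteq B),
\end{equation}
and its special case $A*_C(C*_DB)=A*_DB$ for $D\subseteq C\subseteq A$.

The next two lemmas are known; compare~\cite{U08}, \cite[Lemma~4.3]{D95} and~\cite{U11}. We include proofs of the forms we need.

\begin{lemma}\label{lem:rearr}
\begin{enumerate}[(a)]
\item Let $\M=A*_DB$, let $D\subseteq A_0\subseteq A$ and $D\subseteq B_0\subseteq B$, and put $\M_0=W^*(A_0\cup B_0)$. With $A\oplus B$ embedded diagonally,
\[
M_2(\M)=(A\oplus B)*_{A_0\oplus B_0}M_2(\M_0).
\]
\item Let $y\neq0$ be a central projection of $N$, let $C\subseteq Ny$ be a subalgebra with unit $y$, and let $\M=N*_{N_0}Y$, where $N_0=C\oplus N(1-y)$. Then
\[
y\M y=Ny*_CyYy.
\]
Moreover, $z=C_Y(y)$ equals $C_\M(y)$, and $\M(1-z)=Y(1-z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(a), suppose first that $A_0=B_0=D$. The algebras $A\oplus B$ and $M_2(D)$ generate $M_2(\M)$. A reduced word in them alternates between elements of $(A\ominus D)\oplus(B\ominus D)$ and off--diagonal matrices over $D$. Unless it is a single off--diagonal matrix, its nonzero entries are reduced words in $A\ominus D$ and $B\ominus D$. In either case its expectation onto $D\oplus D$ vanishes. The general case follows by applying this to both $\M$ and $\M_0$ and using~\eqref{eq:assoc}.

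For~(b), note that $\M$ is generated by $Y$ and $Ny$. Hence $y\M y$ is generated by $yYy$ and $Ny$. These are free over $C$, because $yYy\ominus C\subseteq Y\ominus N_0$ and $Ny\ominus C\subseteq N\ominus N_0$. Finally, $z$ commutes with $Y$ and with $Ny$, and $Ny(1-z)=0$.
\end{proof}

\begin{lemma}\label{lem:comm}
Let $\M=N*_CY$ with $C$ atomic. Let $q\in N$ be a projection, and let $Q\subseteq qNq$ be a diffuse finite subalgebra that is the range of some faithful normal conditional expectation on $qNq$. (Here $q$ and $Q$ need not be invariant under $\sigma^\varphi$.) Then $Q'\cap q\M q\subseteq N$.
\end{lemma}
\begin{proof}
The $N$--bimodule $L^2(\M)\ominus L^2(N)$ has the form $L^2(N)\otimes_CK\otimes_CL^2(N)$. Since $C$ is atomic, it embeds into a multiple of the coarse bimodule $L^2(N)\otimes L^2(N)$. Choose a faithful normal state of $N$ whose centralizer contains $Q$, and let $\xi\in L^2(N)$ be its representing vector in the positive cone.

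If $x\in Q'\cap q\M q$, then $\eta=(x-E_N(x))\xi$ is a $Q$--central vector of this bimodule with $\eta=q\eta q$. Its components are Hilbert--Schmidt operators intertwining unital normal representations of $Q$. A nonzero such operator $T$ would give a finite dimensional normal representation of $Q$, on an eigenspace of $TT^*$. As $Q$ is diffuse, $\eta=0$, and so $x\in N$.
\end{proof}

In particular $\F'\cap(Y*\F)=\C$, so $(Y*\F)_\varphi$ is a II$_1$--factor for every $Y$.

\begin{notation}
For a nonzero projection $q\in N_\varphi$, put
\[
N\langle q\rangle=N*_{\C q+\C(1-q)}\big(\F\oplus\C(1-q)\big),
\]
where the unit of $\F$ is identified with $q$. For a II$_1$--factor $N$, this is a free subproduct in the sense of~\cite{D02a}. By Lemma~\ref{lem:rearr}(b), $qN\langle q\rangle q=qNq*\F$, and $q$ has the same central carrier in $N$ and in $N\langle q\rangle$. By~\eqref{eq:assoc}, $N\langle q\rangle=N*_CC\langle q\rangle$ whenever $q\in C\subseteq N$.
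\end{notation}

\begin{lemma}\label{lem:plant}
\begin{enumerate}[(a)]
\item $N\langle q\rangle\langle q\rangle\cong_NN\langle q\rangle$.
\item If $N_\varphi$ is a II$_1$--factor, then $N\langle q\rangle\cong_NN*\F$.
\item $M_2(N)*\F\cong_{M_2(N)}M_2(N*\F)$ for every $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from~\eqref{eq:assoc} and $\F*\F\cong\F$.

Suppose that $C\subseteq N_\varphi$ is finite dimensional, $q\in C$ and $C_C(q)=1$. Then $q$ has central carrier $1$ in $C\langle q\rangle$, and $qC\langle q\rangle q=qCq*\F\cong\F$. Hence $C\langle q\rangle\cong\F$. Now~\eqref{eq:compl} gives
\[
N\langle q\rangle=N*_CC\langle q\rangle\cong_NN*_C(C*\F)=N*\F.
\]

In case~(b) such a $C$ exists. Write $1=n\varphi(q)+t$ with $n$ an integer and $0\le t<\varphi(q)$, and choose a projection $q'\le q$ in $N_\varphi$ with $\varphi(q')=t$. Take $C\cong M_{n+1}(\C)\oplus M_n(\C)$ with minimal projections $q'$ and $q-q'$, omitting the first summand if $t=0$.

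For~(c), apply the same observation to $M_2(N)$ with $C=M_2(\C)$ and $q=e_{11}$. The algebra $M_2(N)\langle e_{11}\rangle$ contains $M_2(\C)$ and has upper left corner $N*\F$, so it is $M_2(N*\F)$.
\end{proof}

\section{Amalgamated free product of a diffuse algebra and another von Neumann algebra}

Let $\M=A*_DB$ with $D$ atomic. Let $\Pi$ be the set of minimal central projections $p$ of $D$ with $Ap\ne Dp$, and let $r$ be their sum. The remaining minimal central projections of $D$ are central in $A$, so
\begin{equation}\label{eq:r}
A=Ar\oplus D(1-r).
\end{equation}
Link $p,p'\in\Pi$ if $pAp'\ne0$ or $pBp'\ne0$, and let $K$ be the set of connected components of the resulting graph.

\begin{thm}\label{thm:diffuse}
Suppose $A$ and $B$ are tracial and $B$ is diffuse. For $k\in K$, put $z_k=\bigvee_{p\in k}C_B(p)$. Then the $z_k$ are distinct minimal central projections of $\M$, and
\[
\M\Big(1-\sum_kz_k\Big)=B\Big(1-\sum_kz_k\Big).
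\]
For each $k$ there are unitaries $u_k,w_k\in\M z_k$ and a subfactor $\F_k\cong\F$ such that
\[
\M z_k=Az_k*u_k(Bz_k)u_k^*=Az_k*w_k(Bz_k)w_k^**\F_k.
\]
\end{thm}

The main steps of the proof do not need a trace, and we will use them again in Section~\ref{sec:III}.

\begin{notation}\label{not:approx}
For algebras $\M$ and $\M'$ that both contain $A$ and $B$, write $\M\approx\M'$ if
\[
M_2(\M)\cong_{A\oplus B}M_2(\M').
\]
Such an isomorphism fixes $e_{11}$ and $e_{22}$, and sends $e_{12}$ to $ue_{12}$ for a unitary $u\in\M'_\varphi$. On the upper left corner it gives an isomorphism $\theta:\M\to\M'$ with $\theta|_A=\id$ and $\theta|_B=\Ad u$. Conversely, such a pair $\theta,u$ yields $\M\approx\M'$, by means of $\Ad(1\oplus u^*)\circ(\id\otimes\theta)$. Thus $\M\approx A*B$ means that $\M=A*wBw^*$ for some unitary $w\in\M_\varphi$, and similarly for $\M\approx A*B*\F$.
\end{notation}

\begin{prop}\label{prop:key}
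Let $\M=A*_DB$ with $D$ atomic and with arbitrary states.
\begin{enumerate}[(a)]
\item $\M*\F\approx A*B*\F$.
\item Suppose $B_\varphi$ is diffuse, $p$ is a minimal projection of $D$, and $(A\ominus D)p$ contains a nonzero eigenoperator. Then $(p\M_\varphi p)'\cap p\M p=\C p$.
\item Suppose $B_\varphi$ is diffuse, $A_\varphi\ne D$ and $\M_\varphi$ is a factor. Then
\[
\M\approx A*B*\F\approx A*B.
\]
\end{enumerate}
\end{prop}
\begin{proof}
For~(a), write $\F=D_1*\F_1$, where $D_1$ is a trace--preserving copy of $D$ and $\F_1\cong\F$. There is a unitary $u$ in the II$_1$--factor $(B*\F)_\varphi$ with $uD_1u^*=D$. Therefore $B*\F=D*uBu^**u\F_1u^*$, and~\eqref{eq:assoc} gives
\[
\M*\F=A*_D(B*\F)=A*uBu^**u\F_1u^*.
\]

For~(b), let $x\in p\M p$ commute with $p\M_\varphi p$. Lemma~\ref{lem:comm}, applied to $pB_\varphi p$, gives $x\in pBp$. After subtracting a multiple of $p$, we may assume $x\in B\ominus D$, and we must show $x=0$.

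Choose a minimal projection $p'$ of $D$ and a nonzero eigenoperator $a\in p'(A\ominus D)p$. Choose $0\ne b\in p'B_\varphi p'$ with $\varphi(b)=0$, so that $b\in B\ominus D$. Then $a^*ba\in p\M_\varphi p$, and hence $xa^*ba=a^*bax$. The two sides are reduced words that begin in different algebras. They are therefore orthogonal, and both vanish. On the other hand, freeness gives
\[
0=\|xa^*ba\|_\varphi^2=\varphi\Big(a^*E_D\big(b^*E_D(aE_D(x^*x)a^*)b\big)a\Big).
\]
If $x\ne0$, each of the three expectations is a strictly positive multiple of $p$ or $p'$, and the right side is positive. Thus $x=0$.

For~(c), we first find atomic algebras $D\subseteq A_0\subseteq A_\varphi$ and $D\subseteq B_0\subseteq B_\varphi$ such that $\M_0=A_0*_DB_0$ is not hyperfinite. In each summand of $D$, split one minimal projection into three nonzero projections of $B_\varphi$. Let $B_0$ be generated by $D$ and these projections. Then $pB_0p\cong\C^3$ for every minimal projection $p$ of $D$. There are two cases.
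\begin{itemize}
\item Some minimal projection $p$ of $D$ is not minimal in $A_\varphi$. Let $A_0$ be generated by $D$ and a nonzero proper subprojection of $p$ in $A_\varphi$. Then $pA_0p\cong\C^2$ and $pB_0p$ are free in $p\M_0p$.
\item All minimal projections of $D$ are minimal in $A_\varphi$. Then $A_0=A_\varphi$ is atomic. Since $A_\varphi\ne D$, there is a partial isometry $w\in A_0\ominus D$ for which $p=w^*w$ and $ww^*$ are minimal projections of $D$. The algebras $pB_0p$ and $w^*B_0w$ are copies of $\C^3$. They are free in $p\M_0p$, since alternating products of their centered elements are reduced words.
\end{itemize}
In both cases $\M_0$ is not hyperfinite, by Theorem~\ref{thm:old}(b).

By Theorem~\ref{thm:old}(a),(c), the algebra $Y=M_2(\M_0)$ has a central projection $q$ with $Yq\cong\F$. Put $N=A\oplus B$ and $C=A_0\oplus B_0$, and let $Y_0=Cq\oplus Y(1-q)$, which contains $C$. Applying~\eqref{eq:compl} to $Cq\subseteq Yq$ gives $Y\cong_{Y_0}Y_0\langle q\rangle$. With $P=N*_CY_0$, Lemma~\ref{lem:rearr}(a) and~\eqref{eq:assoc} yield
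\[
M_2(\M)=N*_CY=P*_{Y_0}Y\cong_PP\langle q\rangle.
\]
Note that $N\subseteq P$ and that $M_2(\M_\varphi)$ is a II$_1$--factor. So the three parts of Lemma~\ref{lem:plant}, in order, give
\[
M_2(\M)\cong_NM_2(\M)\langle q\rangle\cong_NM_2(\M)*\F\cong_NM_2(\M*\F).
\]
Thus $\M\approx\M*\F$, and~(a) gives $\M\approx A*B*\F$.

Finally, $A_\varphi\ne\C$, so $(A*B)_\varphi$ is a factor by~(b) with $D=\C$. What we have just proved, applied with $D=\C$, gives $A*B\approx A*B*\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diffuse}]
Put $r_k=\sum_{p\in k}p$. By the definition of the components, $r_k$ is central in $A$ and $z_kr=r_k$. Since $z_k$ is central in $B$, it follows from~\eqref{eq:r} that $z_k$ commutes with $A$. So $z_k$ is central in $\M$, and the $z_k$ are pairwise orthogonal.

By Proposition~\ref{prop:key}(b), $p\M p$ is a factor for each $p\in\Pi$, so $C_\M(p)$ is a minimal central projection. Linked projections have the same central carrier in $\M$. Hence $z_k=C_\M(p)$ for all $p\in k$, and $z_k$ is minimal. On the complement of $\sum_kz_k$, the image of $A$ is that of $D$, so the image of $\M$ is that of $B$.

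Fix $k$ and let $D'=W^*(D\cup\{z_k\})\subseteq B$. This algebra is atomic, and $D'r=Dr$. By~\eqref{eq:r}, the algebra $A'=A*_DD'$ equals $Ar\oplus D'(1-r)$. By~\eqref{eq:assoc}, $\M=A'*_{D'}B$. Cutting by the central projection $z_k\in D'$ gives
\[
\M z_k=Az_k*_{Dz_k}Bz_k.
\]
This is a factor and $Az_k\ne Dz_k$, so Proposition~\ref{prop:key}(c) applies.
\end{proof}

\begin{cor}\label{cor:factor}
Let $\M=A*_DB$, where $A$ is tracial, $B$ is a II$_1$--factor and $D\ne A$ is an arbitrary common von Neumann subalgebra. There is a unitary $u\in\M$ with $\M=A*uBu^*$ if and only if $D$ is atomic.
\end{cor}
\begin{proof}
If $D$ is atomic, then $\Pi\ne\emptyset$ and $C_B(p)=1$ for all $p\in\Pi$. Now apply Theorem~\ref{thm:diffuse}.

Conversely, suppose $\M=A*uBu^*$ and that $Dd$ is a nonzero diffuse direct summand of $D$. As an $A$--$uBu^*$--bimodule, $L^2(\M)$ is a multiple of the coarse bimodule. The nonzero vector $\eta=du^*$ satisfies $x\eta=\eta(uxu^*)$ for all $x\in Dd$. This is impossible, as in the proof of Lemma~\ref{lem:comm}.
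\end{proof}

\begin{cor}
Let $G=G_1*_HG_2$ be an i.c.c.\ group, with $H$ finite, $G_1\ne H$ and $G_2$ infinite. Then $L(G)\cong L(G_1*G_2)$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:key}(c) to $L(G_1)*_{L(H)}L(G_2)$.
\end{proof}

\section{Amalgamated free products of arbitrary finite von Neumann algebras}

We now remove the assumption that $B$ is diffuse. Let $y_A$ and $y_B$ be the central projections supporting the diffuse parts of $A$ and $B$. If $z$ is central in $\M$, then $Az$ is isomorphic to a direct summand of $A$. We give it the trace inherited from $\M z$, and similarly for $Bz$.

\begin{thm}\label{thm:main}
Let $\M=A*_DB$, where $A$ and $B$ are arbitrary tracial von Neumann algebras and $D$ is atomic. There are central projections $a\in A$ and $b\in B$ and a decomposition
\[
\M=\M z_0\oplus\M C_\M(a)\oplus\M C_\M(b)\oplus\bigoplus_{j\in J}\M z_j,
\]
with $J$ at most countable, such that the following hold.
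\begin{enumerate}[(a)]
\item $\M z_0$ is hyperfinite.
\item $a\M a=Aa$ and $b\M b=Bb$.
\item Each $\M z_j$ is a II$_1$--factor, and there are a unitary $u_j\in\M z_j$ and a subfactor $\F_j\cong L(\Fb_\infty)$ with
\[
\M z_j=Az_j*u_j(Bz_j)u_j^**\F_j.
\]
\item The projections $a_j=y_Az_j$ and $b_j=y_Bz_j$ are central projections of $A$ and $B$, respectively. If both vanish, then $\M z_j\cong L(\Fb_\infty)$. Otherwise the amplification of $\M z_j$ by $(\tau(a_j)+\tau(b_j))/\tau(z_j)$ is isomorphic to $(Aa_j\oplus Bb_j)*L(\Fb_\infty)$.
\end{enumerate}
If $D$ is finite dimensional, then $J$ is finite and $\M z_0$ is of type~I.
\end{thm}
\begin{proof}
Consider the atomic algebras
\begin{equation}\label{eq:skel}
A_0=Dy_A\oplus A(1-y_A),\qquad B_0=Dy_B\oplus B(1-y_B),
\end{equation}
which contain $D$. By Theorem~\ref{thm:old}(c), $\M_0=A_0*_DB_0$ belongs to $\Sc$. Put
\[
\Pc=M_2(\M),\quad N=A\oplus B,\quad y=y_A\oplus y_B,\quad C=Dy_A\oplus Dy_B,
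\]
and identify the centers of $\Pc$ and $\M$. Both parts of Lemma~\ref{lem:rearr} together give
\begin{align}
\Pc(1-C_\Pc(y))&=M_2(\M_0)(1-C_\Pc(y)),\label{eq:out}\\
y\Pc y&=Y*_CNy,\qquad\text{where }Y=yM_2(\M_0)y\in\Sc.\label{eq:in}
\end{align}
If $y=0$, then $\M=\M_0$ and only~\eqref{eq:out} is present.

The algebra~\eqref{eq:out} belongs to $\Sc$. Let $z_0$ be the unit of its hyperfinite summand. The units of its free group factor summands will be among the $z_j$. For these, $yz_j=0$ and $\Pc z_j\cong\F$.

Since $Ny$ is diffuse and $C$ is atomic, Theorem~\ref{thm:diffuse} applies to~\eqref{eq:in}. It gives minimal central projections $x_j$ of $y\Pc y$, lying in the center of $Ny$, such that $x_0=y-\sum_jx_j$ satisfies $x_0\Pc x_0=Nx_0$. Write $x_0=a\oplus b$. Then $a\M a=Aa$, $b\M b=Bb$ and $a\M b=0$. In particular $C_\M(a)$ and $C_\M(b)$ are orthogonal.

Let the remaining $z_j$ be the central carriers $C_\Pc(x_j)$. They are minimal central projections with $yz_j=x_j$. We now have the stated decomposition, parts~(a) and~(b), and the assertion about finite dimensional $D$.

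Theorem~\ref{thm:diffuse} also shows that $x_j\Pc x_j$ is the free product of $Nx_j$, a unitary conjugate of $Yx_j$ and a copy of $\F$. The algebra $Yx_j$ is a normal quotient of $Y$, so it belongs to $\Sc$, and $Yx_j*\F\cong\F$. Hence
\begin{equation}\label{eq:corner}
x_j\Pc x_j\cong_{Nx_j}Nx_j*\F.
\end{equation}
This proves~(d).

It remains to prove~(c). Fix $j$ and write $z=z_j$ and $x=yz$. Then $Nz=Nx\oplus H$, where $H=N(1-y)z$ is atomic or zero. We compare $\Pc z$ with the II$_1$--factor
\[
\Pc'=M_2(Az*Bz*\F),
\]
which also contains $Nz=Az\oplus Bz$ diagonally, with the same trace. Lemma~\ref{lem:plant}(c), Lemma~\ref{lem:rearr}(a) and Proposition~\ref{prop:key}(a) give
\[
\Pc'\cong_{Nz}\big(Nz*_{\C^2}M_2(\C)\big)*\F\cong_{Nz}Nz*M_2(\C)*\F\cong_{Nz}Nz*\F.
\]

Suppose $x\ne0$, and put $H_1=\C x\oplus H$. Then $Nz*\F=Nz*_{H_1}(H_1*\F)$ and $H_1*\F\cong\F$. By Lemma~\ref{lem:rearr}(b),
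\[
x\Pc'x\cong_{Nx}Nx*x(H_1*\F)x\cong_{Nx}Nx*\F.
\]
Together with~\eqref{eq:corner}, this gives $x\Pc x\cong_{Nx}x\Pc'x$. Since $x$ has the same normalized trace in the II$_1$--factors $\Pc z$ and $\Pc'$, this isomorphism extends to an isomorphism $\Theta:\Pc z\to\Pc'$. If $x=0$, then $Nz$ is atomic and both factors are isomorphic to $\F$. In that case let $\Theta$ be any isomorphism.

If $H\ne0$, then $\Theta|_H$ and the inclusion are two trace--preserving embeddings of $H$ into the II$_1$--factor $(z-x)\Pc'(z-x)$. They are conjugate by a unitary $w$ of this corner. Composing $\Theta$ with $\Ad(x+w)$, we arrange that $\Theta$ is the identity on all of $Nz$. Thus $\M z\approx Az*Bz*\F$, which is~(c) by Notation~\ref{not:approx}.
\end{proof}

\begin{remark}\label{rem:final}
The proof determines the decomposition. One first decomposes the product $\M_0$ of the atomic algebras~\eqref{eq:skel}, as in~\cite{D95}. One then reads off $a$, $b$ and the $x_j$ from the graph of Theorem~\ref{thm:diffuse} for~\eqref{eq:in}.

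The use of Theorem~\ref{thm:old}(a) is necessary. Let $R$ be the hyperfinite II$_1$--factor, and let $\C^2\subseteq R$ have minimal projections of trace $1/2$. By~\cite[Proposition~4.1]{D11}, $R*_{\C^2}R\cong L(\Fb_{3/2})$, while $R*R\cong L(\Fb_2)$. So Corollary~\ref{cor:factor} itself implies an isomorphism between two of the interpolated free group factors.
\end{remark}

\section{Amalgamated free products of type III}\label{sec:III}

Now let $D$ be atomic, and fix faithful normal conditional expectations of $A$ and $B$ onto $D$. Each faithful normal tracial state $\varphi$ of $D$ extends to the state $\varphi\circ E_D$ of $\M=A*_DB$, again denoted $\varphi$.

Choose minimal projections $p_i$ $(i\in I)$, one in each summand of $D$. If we multiply $\varphi$ by $t_i>0$ on the $i$th summand, then the eigenoperators in $p_i\M p_j$ remain eigenoperators, and their eigenvalues are multiplied by $t_i/t_j$. We call the expectations \emph{almost periodic} if the eigenoperators span weakly dense subspaces of $A$ and $B$. They then do so in $\M$. This property does not depend on the choice of $\varphi$.

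\begin{thm}\label{thm:ap}
Suppose the expectations are almost periodic, $B$ is diffuse, and $Ap\ne Dp$ for every minimal projection $p$ of $D$. Then the center of $\M$ lies in $D$. Let $z$ be a minimal central projection of $\M$, and assume that $\dim D<\infty$ or that $\M z$ is not of type II$_\infty$. Then there is a faithful normal tracial state $\psi$ on $Dz$ such that, with respect to $\psi\circ E_D$,
\[
\M z=Az*u(Bz)u^*
\]
for some unitary $u$ in the centralizer.
\end{thm}

The condition $Ap\ne Dp$ only removes a trivial part. With $r\neq0$ as in~\eqref{eq:r}, Lemma~\ref{lem:rearr}(b) gives $\M(1-C_B(r))=B(1-C_B(r))$ and $r\M r=Ar*_{Dr}rBr$, and the latter product satisfies the condition. In particular, if $B$ is a type III factor, $A\ne D$ and the expectations are almost periodic, then $\M$ is isomorphic to a free product $Ar*B$ for suitable states.

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
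If a state has trivial centralizer, then every eigenoperator is a multiple of a unitary and so has eigenvalue $1$. Thus an almost periodic state on an algebra other than $\C$ has nontrivial centralizer. Applying this to corners, we see that $B_\varphi$ is diffuse. Each $(A\ominus D)p_i$ is nonzero, so it contains a nonzero eigenoperator. By Proposition~\ref{prop:key}(b), $p_i\M_\varphi p_i$ and $p_i\M p_i$ are factors. Hence the center of $\M$ lies in $D$, and we may assume $z=1$.

Fix an index $0\in I$. If $x=xp_0$ and $y=p_0y$ are nonzero eigenoperators, then $x^*x$ and $yy^*$ are nonzero elements of the factor $p_0\M_\varphi p_0$. Therefore
\begin{equation}\label{eq:prod}
xwy\ne0\quad\text{for some }w\in p_0\M_\varphi p_0.
\end{equation}
It follows that the eigenvalues occurring in $p_0\M p_0$ form a group $\Lambda$.

Since $\M$ is a factor, each $p_i\M p_0$ contains a nonzero eigenoperator $x_i$, say with eigenvalue $\lambda_i$. We take $x_0=p_0$. Choose $\mu_i\in\Lambda$ with $\mu_0=1$, and multiply $\varphi$ by $\mu_i/\lambda_i$ on the $i$th summand of $D$. This gives a faithful normal semifinite weight $\psi=\psi\circ E_D$ for which $x_i$ has eigenvalue $\mu_i$. By~\eqref{eq:prod}, with $y\in p_0\M p_0$ of eigenvalue $\mu_i^{-1}$, we have $p_i\M_\psi p_0\ne0$. Since $D\subseteq\M_\psi$ and every $p_i\M_\psi p_i=p_i\M_\varphi p_i$ is a factor, $\M_\psi$ is a factor.

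We can arrange that $A_\psi\ne D$. This is automatic if some $p_iAp_i$ is not $\C p_i$, because its centralizer is then nontrivial. Otherwise, since $Ap_0\ne Dp_0$, there is an index $1\ne0$ with $p_1Ap_0\ne0$. We then take $x_1\in A$ and $\mu_1=1$.

We can also arrange that $\psi$ is finite. This is clear if $I$ is finite. If $\Lambda\ne\{1\}$, we choose the remaining $\mu_i$ small enough. If $\Lambda=\{1\}$, then $p_0\M p_0\subseteq\M_\psi$, and $p_0$ has central carrier $1$ in $\M_\psi$. So $\M=\M_\psi$ and $\psi$ is a trace on a type II factor. It is finite unless $\M$ is of type II$_\infty$.

After normalizing $\psi$, Proposition~\ref{prop:key}(c) finishes the proof.
\end{proof}

Without almost periodicity, even a much weaker conclusion fails. In the rest of this section, subalgebras and isomorphisms are not assumed to respect any given state.

\begin{thm}\label{thm:indec}
There are a type III factor $B$ with separable predual and a faithful normal conditional expectation of $B$ onto a copy $D$ of $\C^2$ with the following property. Let $A=M_2(\C)$, with its expectation onto the diagonal $D$. Then $\M=A*_DB$ is a type III factor that is not isomorphic to any corner of a free product $(N_1,\chi_1)*(N_2,\chi_2)$ with $N_1\neq\C$ and $N_2\ne\C$.
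\end{thm}

We use the following form of Popa's spectral gap argument, due to Houdayer and Ueda~\cite[Section~4]{HU16}.

\begin{thm}[\cite{HU16}]\label{thm:HU}
Let $\N=(N_1,\chi_1)*(N_2,\chi_2)$ with $\chi_1,\chi_2$ faithful normal states, and let $q\in\N$ be a projection. Let $Q\subseteq q\N q$ be a finite von Neumann subalgebra with expectation such that $Q'\cap q\N q$ is not injective. Then, for some $i$, there are projections $e\in Q$ and $f\in N_i$, a nonzero partial isometry $w\in e\N f$ and a unital normal $*$--homomorphism $\theta:eQe\to fN_if$, whose range is with expectation, such that $xw=w\theta(x)$ for all $x\in eQe$.
\end{thm}

We also use a standard fact about one--parameter unitary groups $U$ and $V$. The closed span of the eigenvectors of $U\otimes V$ is the tensor product of the corresponding spaces for $U$ and $V$. The idea of locating a state inside a free product by comparing modular groups goes back to~\cite{HSV19}.

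\begin{proof}[Proof of Theorem~\ref{thm:indec}]
\emph{The construction.} Let $h$ be multiplication by the variable on $L^2([0,1],\nu)$, where $\nu$ is Lebesgue measure or the Cantor measure. Consider the gauge invariant quasi--free state of the CAR algebra with covariance $(1+e^h)^{-1}$. It generates an injective von Neumann algebra on which it is faithful. Its modular unitary group is the antisymmetric second quantization of $e^{ith}\oplus e^{-ith}$; see~\cite{AW64}. The only eigenvectors are the multiples of the vacuum, so the centralizer is trivial. The algebra is therefore a type III$_1$ factor~\cite{L79}, and hence is the Araki--Woods factor $R_\infty$~\cite{H87}.

We obtain two states $\omega_1,\omega_2$ on $R_\infty$ whose only eigenoperators are scalars. They are not conjugate. Indeed, the modular operator of $\omega_1$ has absolutely continuous spectrum on the complement of the vacuum, while that of $\omega_2$ has a singular continuous part.

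Give $M_2(R_\infty)$ the state $(x_{ij})\mapsto\frac12(\omega_1(x_{11})+\omega_2(x_{22}))$, and let $D=\C p_1+\C p_2$ be the scalar diagonal. A nonzero off--diagonal eigenoperator would have an entry that is a multiple of a unitary. It would have eigenvalue $1$, and that unitary would conjugate $\omega_1$ to $\omega_2$. So all eigenoperators lie in $D$.

Let $P=(R_\infty,\omega_1)*(R_\infty,\omega_1)$. This is a noninjective factor~\cite{U11} whose only eigenoperators are scalars. Put $B=M_2(R_\infty)\mathbin{\bar\otimes}P$, with the product state $\varphi$ and the $\varphi$--preserving expectation onto $D$.

The modular group has no eigenvectors in $L^2(B)\ominus L^2(D)$. The space $L^2(\M)\ominus L^2(A)$ is a direct sum of invariant subspaces of tensor products having $L^2(B)\ominus L^2(D)$ as a factor. Therefore
\begin{equation}\label{eq:four}
\text{the eigenvectors of $\Delta_\varphi$ in $L^2(\M)$ span the $4$--dimensional space $L^2(A)$.}
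\end{equation}

Since $R_\infty$ absorbs the hyperfinite II$_1$--factor $R$, we may write $B=R\mathbin{\bar\otimes}B_1$ with $B_1$ a noninjective factor. Lemma~\ref{lem:comm} gives $R'\cap\M=B_1$, and so $B'\cap\M=\C$. In particular $\M$ is a factor. It is of type III because it contains $B$ with expectation.

\emph{Moving $B$ into a free component.} Suppose $\M=q\N q$, where $\N=(N_1,\chi_1)*(N_2,\chi_2)$ and $N_1,N_2\neq\C$. Apply Theorem~\ref{thm:HU} to $Q=R$, and assume $i=1$. We have
\[
ww^*\in(eRe)'\cap e\M e=eB_1\subseteq B.
\]
For $b\in B_1$, the element $w^*bw$ commutes with $\theta(eRe)$, so it lies in $N_1$ by Lemma~\ref{lem:comm}. For $x\in R$ we have $w^*xbw=\theta(exe)w^*bw$. Thus $w^*Bw\subseteq N_1$.

As $B$ is a type III factor, $ww^*$ is equivalent in $B$ to $q$. After multiplying $w$ on the left by a partial isometry of $B$, we have $ww^*=q$ and still $w^*Bw\subseteq N_1$. Replacing $\M$ by $w^*\M w$, we may assume that
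\[
q\in N_1,\qquad B\subseteq qN_1q\subseteq q\N q=\M.
\]

Let $E_1:\N\to N_1$ be the canonical expectation. Since $B'\cap\M=\C$, there is only one faithful normal conditional expectation $E_B:\M\to B$; see~\cite[Th\'eor\`eme~1.5.5]{C73}. Hence $E_B=E_B\circ E_1$ on $\M$, and $\varphi=\varphi\circ E_1$. Extend $\varphi$ to a faithful normal positive functional $\psi=\psi\circ E_1$ on $\N$ having $q$ in its centralizer.

\emph{Counting eigenvectors.} As an $N_1$--bimodule,
\[
L^2(\N)=L^2(N_1)\oplus\big(L^2(N_1)\otimes K\otimes L^2(N_1)\big),
\]
where $K\ne0$ is spanned by the reduced words beginning and ending in $N_2$. Thus
\begin{equation}\label{eq:split}
L^2(\M)=qL^2(N_1)q\oplus\big(qL^2(N_1)\otimes K\otimes L^2(N_1)q\big).
\end{equation}
Let $\chi=\chi_1*\chi_2$. The Connes cocycle $c_t=[D\psi:D\chi]_t$ lies in $N_1$, and $\Delta_\psi^{it}=c_tJc_tJ\Delta_\chi^{it}$. So on the second summand of~\eqref{eq:split}, $\Delta_\varphi^{it}$ acts as
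\[
U_t\otimes V_t\otimes JU_tJ,\qquad\text{where }U_t=c_t\Delta_{\chi_1}^{it}\text{ and }V_t=\Delta_\chi^{it}|_K.
\]
The unitaries $U_t$ implement $\sigma_t^\psi$ on $N_1$, so they commute with $p_1$ and $p_2$.

Let $v\in A$ be the matrix unit with $v^*v=p_1$ and $vv^*=p_2$. It generates $\M$ together with $B$. Since the second summand of~\eqref{eq:split} is nonzero, $v\notin N_1$. Therefore $(v-E_1(v))\psi^{1/2}$ is a nonzero invariant vector in $p_2L^2(N_1)\otimes K\otimes L^2(N_1)p_1$. It follows that $V$ has an eigenvector, and that $U$ has eigenvectors $\xi_j\in p_jL^2(N_1)$ for $j=1,2$.

If $\eta$ is an eigenvector of $V$, then the four vectors $\xi_i\otimes\eta\otimes J\xi_j$ are orthogonal eigenvectors in the second summand of~\eqref{eq:split}. The vectors $p_1\psi^{1/2}$ and $p_2\psi^{1/2}$ are two more, in the first summand. These six orthogonal eigenvectors contradict~\eqref{eq:four}.
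\end{proof}

\end{document}
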